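\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\PP{\mathbf{P}}
\newcommand\eps{\varepsilon}
\newcommand\aess{\alpha_{\operatorname{ess}}}
\newcommand\Cc{\mathcal{C}_c(\RR^2)}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{\bf Local distribution on a toric surface:\\
a short proof of Huang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_4$ be the blow-up of $\PP^1\times\PP^1$ at its four torus-fixed
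points. Huang computed the approximation constants of the identity of the
torus, proved that away from four curves the critical zoom is bounded but has
no limit measure, and gave a lower bound for some subcritical zooms. We deduce
all of this from a count of the fractions close to $\sqrt2$ and from the
spacing between fractions. The lower bound improves to $B^{1-2/r}$, the
predicted power of the height bound, and holds for every zoom factor $r>2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and heuristics}

The number of rational points of height at most $B$ on a smooth projective
toric variety is known asymptotically, by the work of Batyrev and Tschinkel
\cite{BT}. Much less is known about the points which lie in a neighbourhood of
a given point $Q$ that shrinks as $B$ grows. The \emph{approximation constant}
$\alpha$ of McKinnon and Roth \cite{MR} measures how fast the height must grow
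as one approaches $Q$, and Pagelot's \emph{essential constant} $\aess$ does the
same when proper closed subsets may be discarded. Pagelot also proposed to
magnify a neighbourhood of $Q$ by $B^{1/r}$ and to study the resulting counting
measures (see \cite[\S\S1--2]{H1}). This \emph{zoom} is called \emph{critical}
if $r=\aess$ and \emph{subcritical} if $r>\aess$. On a surface with its
anticanonical height, equidistribution suggests that a subcritical zoom should
show about $B^{1-2/r}$ points, up to powers of $\log B$.

Huang studied this problem on the toric surfaces $Y_4$ \cite{H1} and $Y_3$
\cite{H2}. Huang and de Saxc\'e \cite{HS} later proved equidistribution of
zooms at generic real points of flag varieties. The present note concerns the
main theorem of \cite{H1}, of which we know no other proof.

\subsection{Statement of the results}

Let $Y_4$ be the blow-up of $\PP^1_\QQ\times\PP^1_\QQ$ at the four points fixed
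by the torus $T=\mathbf{G}_m^2$. Let $(w,z)$ be the coordinates on $T$, and let
$Q=(1,1)$. The problem is local at $Q$, so for an open set $V\subset Y_4$ we
write $V(\QQ)$ for the set of rational points of $V\cap T$. We take the
anticanonical height, the chart and the distance of \cite[\S5.1]{H1}. For
$P=(w,z)$ they are
\[
H(P)=H_{\PP^4}\bigl([1:w:w^{-1}:z:z^{-1}]\bigr),\qquad
\rho(P)=(w-1,z-1),\qquad d(P)=\|\rho(P)\|_\infty ,
\]
where $H_{\PP^4}$ is the maximum of the absolute values of coprime integral
coordinates. The zoom measures are given by
\[
\delta_{V,Q,B,r}(f)=\sum_{P\in V(\QQ),\ H(P)\leqslant B}
f\bigl(B^{1/r}\rho(P)\bigr),
\]
for $f$ in the space $\Cc$ of continuous functions with compact support. Let
$Z_1,\dots,Z_4$ be the closures of the curves $w=1$, $z=1$, $w=z$ and $wz=1$,
and put $U=Y_4\setminus\bigcup_{i=1}^4Z_i$.

\begin{theorem}[see Theorems \ref{th:alpha}, \ref{th:critical} and
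\ref{th:sub} below]\label{th:main}
We have $\alpha(Q,Y_4)=\aess(Q)=2$. Moreover:
\begin{enumerate}
\item[(1)] For every $f\in\Cc$ we have $\delta_{U,Q,B,2}(f)=O_f(1)$, and the
zoom of factor $2$ has no limit measure.
\item[(2)] For every $r>2$, every non-negative $f\in\Cc$ and all
$B\geqslant B_0(f,r)$,
\[
\delta_{U,Q,B,r}(f)\geqslant\frac1{200}\,B^{1-\frac2r}\int f .
\]
\end{enumerate}
\end{theorem}

This is \cite[Th\'eor\`eme 1.2]{H1} with a stronger second part. The lower
bound there has order
\begin{equation}\label{eq:huang}
B^{(1+\eta)(\frac12-\frac1r)}(\log B)^3,
\end{equation}
and is proved for $2<r<\frac{144}{55}$ and $0<\eta<\frac1{35}$. For every $r>2$
and $\eta<1$, the quantity \eqref{eq:huang} is $o(B^{1-2/r})$. Our power of $B$
corresponds to $\eta=1$, the value hoped for in \cite[\S1.3]{H1}.

\subsection{Methods, auxiliary results and structure of the text}

The proof in \cite{H1} covers $Y_4$ by a pencil of nodal curves and counts
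points on each curve. For the critical zoom it uses the structure of the
solutions of generalised Pell equations. For the subcritical zoom it uses
discrepancy estimates, uniform in a quadratic irrational and in a lattice, and
then sums over the pencil by means of Browning's theorem on divisor sums of
binary cubic forms \cite{Br}.

We use instead the single map
\begin{equation}\label{eq:phi}
\phi:\mathbf{G}_m^2\longrightarrow T,\qquad
\phi(u,v)=\Bigl(\frac{uv}2,\frac uv\Bigr),
\end{equation}
which is defined over $\QQ$ and sends $(\sqrt2,\sqrt2)$ to $Q$. There are about
$\eps N^2$ fractions with denominator at most $N$ within $\eps$ of $\sqrt2$.
Letting $u$ and $v$ run through them \emph{independently} gives about
$\eps^2N^4$ points of height $O(N^4)$ within $O(\eps)$ of $Q$. This yields both
part (2) and the upper bound for $\aess(Q)$. In part (1), boundedness comes
from the spacing between fractions, and a scaling argument shows that a limit
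measure would have an atom at every point of a segment.

Several ingredients are borrowed. The inequality \eqref{eq:liouville} is from
\cite[\S5.2.1]{H1}. The first step in the proof of Theorem \ref{th:critical} is
Huang's observation that only finitely many nodal curves contribute to the
critical zoom. Lemma \ref{le:sqrt2} is a variant, for $\sqrt2$, of the second
part of \cite[Th\'eor\`eme 1.3]{H1}. We prove it by the standard device of
rescaling a thin region by a diagonalisable map, which is used in much greater
generality in \cite{HS}. Covers appear in \cite{MR} as a tool for bounding
$\alpha$ from below, and a different double cover appears in \cite[\S6]{H1}
(see Section \ref{se:thin}). No result of these papers is assumed here.

Section \ref{se:def} recalls two definitions, Section \ref{se:sqrt2} counts the
fractions near $\sqrt2$, and Section \ref{se:surface} proves Theorem
\ref{th:main}.

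\subsection{Notation}

Integrals are taken with respect to Lebesgue measure on $\RR^2$. We write $|I|$
for the length of an interval and $\mu$ for the M\"obius function. A point of
$\ZZ^2$ is \emph{primitive} if its coordinates are coprime.

\section{Approximation constants and limit measures}\label{se:def}

We specialise the definitions of \cite[\S2]{H1} to $Y_4$.

\begin{definition}
For a dense Zariski open set $V\subset Y_4$, the \emph{approximation constant}
$\alpha(Q,V)$ is the supremum of the $\gamma>0$ such that $H(P)d(P)^\gamma$ is
bounded below by a positive constant on $V(\QQ)\setminus\{Q\}$. The
\emph{essential constant} is $\aess(Q)=\sup_V\alpha(Q,V)$.
\end{definition}

Allowing dense constructible sets gives the same supremum, since each of them
contains a dense open set.

\begin{definition}
A \emph{limit measure} for the zoom of factor $r$ is a non-zero Radon measure
$\nu$ on $\RR^2$ such that, for some positive function $a(B)$, we have
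$\delta_{U,Q,B,r}(f)/a(B)\to\nu(f)$ as $B\to\infty$, for all $f\in\Cc$.
\end{definition}

This includes the normalisations $a(B)=B^\gamma(\log B)^\beta$ of \cite{H1}.

\section{Local approximation of \texorpdfstring{$\sqrt2$}{the square root of 2}}
\label{se:sqrt2}

For $0<\eps\leqslant1$ and $N\geqslant1$, let $S(\eps,N)$ be the set of
$x\in\RR$ such that $\sqrt2\,(1+\eps x)$ is a rational number with denominator
at most $N$.

\begin{lemma}\label{le:sqrt2}
Let $I$ be a bounded interval. If $M=N\sqrt\eps\geqslant2$, then
\[
\sharp\bigl(S(\eps,N)\cap I\bigr)=\frac{3\sqrt2}{\pi^2}\,|I|\,M^2+O_I(M\log M).
\]
\end{lemma}

\begin{proof}
We have to count the primitive points in the triangle
\[
\Delta=\{(a,b)\in\RR^2:\ 0<b\leqslant N,\ \ a-b\sqrt2\in\sqrt2\,\eps b\,I\},
\]
whose area is $|I|M^2/\sqrt2$. On $\Delta$ we have $a+b\sqrt2=O_I(N)$ and
$a-b\sqrt2=O_I(\eps N)$.

Put $\lambda=1+\sqrt2$. The map $g(a,b)=(2b-a,a-b)$ lies in
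$\operatorname{GL}_2(\ZZ)$, so it preserves areas and primitive points. It
multiplies $a+b\sqrt2$ by $\lambda^{-1}$ and $a-b\sqrt2$ by $-\lambda$. Choose
the integer $j$ with $\lambda^j\leqslant\eps^{-1/2}<\lambda^{j+1}$. Both linear
forms are $O_I(M)$ on $\Delta'=g^j\Delta$, so $\Delta'$ lies in a disc centred
at $0$ of radius $L\asymp_IM$, with $L\geqslant2$.

A triangle inside a disc of radius $t\geqslant1$ contains a number of integer
points equal to its area plus $O(t)$, because its boundary meets $O(t)$ unit
squares. As $0\notin\Delta'$, M\"obius inversion shows that the number of
primitive points in $\Delta'$ is
\[
\sum_{m\leqslant L}\mu(m)\,\sharp(\ZZ^2\cap m^{-1}\Delta')
=\sum_{m\leqslant L}\mu(m)
\Bigl(\frac{\area\Delta}{m^2}+O\Bigl(\frac Lm\Bigr)\Bigr)
=\frac6{\pi^2}\area\Delta+O(L\log L).\qedhere
\]
\end{proof}

\section{Local distribution on the toric surface \texorpdfstring{$Y_4$}{Y4}}
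\label{se:surface}

\subsection{Construction of rational points near \texorpdfstring{$Q$}{Q}}

\begin{proposition}\label{po:key}
Let $V\subset Y_4$ be a dense open set and let $f\in\Cc$ be non-negative. There
is a constant $C=C(V,f)>0$ such that, whenever $0<\eps\leqslant1/C$ and
$\eps^2B\geqslant C$,
\begin{equation}\label{eq:key}
\sum_{P\in V(\QQ),\ H(P)\leqslant B}f\bigl(\eps^{-1}\rho(P)\bigr)
\geqslant\frac{\eps^2B}{200}\int f .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\int f>0$. Put $N=\frac12B^{1/4}$ and $M=N\sqrt\eps$, so
that $M^4=\eps^2B/16$. Below, $o(1)$ denotes a quantity which tends to $0$ as
$\max(\eps,1/M)\to0$, with $V$ and $f$ fixed.

Choose a bounded interval $I$ such that $h(x,y)=f(x+y,x-y)$ is supported in
$I^2$. Let $E=S(\eps,N)\cap I$, so that $\sharp E=O(M^2)$ by Lemma
\ref{le:sqrt2}. To $(x,y)\in E^2$ we attach the rational numbers
$u=\sqrt2(1+\eps x)$ and $v=\sqrt2(1+\eps y)$, and the rational point
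\[
P_{x,y}=\phi(u,v)
=\Bigl((1+\eps x)(1+\eps y),\ \frac{1+\eps x}{1+\eps y}\Bigr).
\]
For small $\eps$ we have $0<u,v\leqslant2$. The points $P_{x,y}$ are then
distinct, since $(w,z)=\phi(u,v)$ gives $u^2=2wz$ and $v^2=2w/z$.

\emph{Height.} The image of $P_{x,y}$ in $\PP^4$ is
$[2uv:u^2v^2:4:2u^2:2v^2]$. These coordinates lie between $0$ and $16$. They
become integers after multiplication by $(bb')^2$, where $b,b'\leqslant N$ are
the denominators of $u$ and $v$. Hence $H(P_{x,y})\leqslant16N^4=B$.

\emph{Points outside $V$.} Since $\phi$ is dominant, $\phi^{-1}(T\setminus V)$
lies in the zero set of a non-zero polynomial $F(u,v)$, say of degree $D$. The
polynomial $F(u,\cdot)$ vanishes identically for at most $D$ values of $u$, and
has at most $D$ roots for any other $u$. Hence at most $2D\,\sharp E=O(M^2)$ of
the points $P_{x,y}$ lie outside $V$.

\emph{Distribution.} We have $\eps^{-1}\rho(P_{x,y})=(x+y,x-y)+O(\eps)$, and
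$f$ is uniformly continuous. The left side of \eqref{eq:key} is therefore at
least $\sum_{E^2}h+o(1)M^4$. We claim that
\[
\sum_{(x,y)\in E^2}h(x,y)=\Bigl(\frac{18}{\pi^4}\int h+o(1)\Bigr)M^4 .
\]
Indeed, Lemma \ref{le:sqrt2} gives this formula for the characteristic function
of any product of two subintervals of $I$, and $h$ is a uniform limit of linear
combinations of such functions. Since $\int h=\frac12\int f$, the left side of
\eqref{eq:key} is at least
$\bigl(\frac9{16\pi^4}\int f+o(1)\bigr)\eps^2B$. Finally,
$\frac9{16\pi^4}>\frac1{200}$.
\end{proof}

\subsection{Determination of the approximation constants}

For $P=(w,z)\in T(\QQ)$, let $n$ be the positive integer for which
$n,\ nw,\ n/w,\ nz,\ n/z$ are integers without common factor. The largest of
their absolute values is $H(P)$. Consider the integers
\begin{equation}\label{eq:kl}
k=nw+\frac nw-2n=\frac nw(w-1)^2,\qquad
l=nz+\frac nz-2n=\frac nz(z-1)^2 .
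\end{equation}
If $P\neq Q$, they are not both zero, and so
\begin{equation}\label{eq:liouville}
1\leqslant\max(|k|,|l|)\leqslant H(P)\,d(P)^2 .
\end{equation}

\begin{theorem}\label{th:alpha}
For every dense open set $V\subset Y_4$ there are a constant $C$ and a sequence
$P_j\to Q$ in $V(\QQ)\setminus\{Q\}$ such that
$1\leqslant H(P_j)d(P_j)^2\leqslant C$. We have $\alpha(Q,V)=2$, and in
particular $\alpha(Q,Y_4)=\aess(Q)=2$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{po:key} to $V\setminus\{Q\}$ and to a non-zero
$f\geqslant0$ supported in $[-1,1]^2$, with $\eps=1/j$ and $B=Cj^2$. For each
$j\geqslant C$ it gives a point $P_j\neq Q$ of $V(\QQ)$ with
$d(P_j)\leqslant1/j$ and $H(P_j)\leqslant Cj^2$. Together with
\eqref{eq:liouville}, this proves the first assertion. For $\gamma>2$ we get
$H(P_j)d(P_j)^\gamma\to0$, so $\alpha(Q,V)\leqslant2$. The reverse inequality
follows from \eqref{eq:liouville}.
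\end{proof}

\subsection{Critical zoom: boundedness and absence of a limit}

\begin{theorem}\label{th:critical}
For every $f\in\Cc$ we have $\delta_{U,Q,B,2}(f)=O_f(1)$. The zoom of factor
$2$ has no limit measure.
\end{theorem}

\begin{proof}
\emph{Boundedness.} Fix $R\geqslant1$ such that $f$ is supported in $[-R,R]^2$.
Only finitely many points of $T(\QQ)$ have height below $4R^2$, so we may assume
that $B\geqslant4R^2$. We must show that there are $O_R(1)$ points
$P=(w,z)\in U(\QQ)$ with $H(P)\leqslant B$ and $d(P)\leqslant RB^{-1/2}$.

Such a point has $w,z\geqslant\frac12$ and $w,z\neq1$. By \eqref{eq:kl} and
\eqref{eq:liouville},
\[
1\leqslant k,l\leqslant R^2,\qquad
\frac B{2R^2}\leqslant\frac{kw}{(w-1)^2}=n\leqslant B .
\]
Also $k-l=n(w-z)(wz-1)/(wz)$ is non-zero, because $P\in U$. The integers
$p=|nw-n/w|$ and $q=|nz-n/z|$ satisfy $p^2=k(k+4n)$ and $q^2=l(l+4n)$. Thus
$0<q\ll_RB^{1/2}$ and
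\begin{equation}\label{eq:pq}
\frac pq=\sqrt{\frac kl}\,\Bigl(1+\frac{k-l}{l+4n}\Bigr)^{1/2}
=\sqrt{\frac kl}+O_R\Bigl(\frac1B\Bigr).
\end{equation}
Two distinct fractions $p/q$ and $p'/q'$ with $q,q'\ll_RB^{1/2}$ differ by at
least $1/(qq')\gg_R1/B$. Hence the triple $(k,l,p/q)$ takes $O_R(1)$ values.
As $k\neq l$, this triple determines $n$, by the first equality in
\eqref{eq:pq}. Then \eqref{eq:kl} leaves at most two choices for each of $w$
and $z$.

\emph{Absence of a limit.} Suppose that $\delta_{U,Q,B,2}/a(B)$ tends to a
limit measure $\nu$. Testing against a function $f$ with $\nu(f)>0$ and using
the bound just proved, we find a constant $A$ with $a(B)\leqslant A$ for all
large $B$.

Let $(P_j)$ be the sequence of Theorem \ref{th:alpha} for $V=U$. Then
$H(P_j)\to\infty$, and after passing to a subsequence,
$H(P_j)^{1/2}\rho(P_j)$ tends to a vector $\xi\neq0$. Let $t\in[1,2]$ and
$B_j=\lceil t^2H(P_j)\rceil$. We have $H(P_j)\leqslant B_j$ and
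$B_j^{1/2}\rho(P_j)\to t\xi$. So every non-negative $f\in\Cc$ satisfies
\[
\nu(f)=\lim_{j\to\infty}\frac{\delta_{U,Q,B_j,2}(f)}{a(B_j)}
\geqslant\frac{f(t\xi)}A .
\]
Letting $f$ decrease to the characteristic function of $\{t\xi\}$, we obtain
$\nu(\{t\xi\})\geqslant1/A$ for every $t\in[1,2]$. The compact segment
$[\xi,2\xi]$ therefore has infinite mass, a contradiction.
\end{proof}

\begin{remark*}
The point $(1+\frac1m,1)$ has height $(m+1)^2$ and lies at distance $\frac1m$
from $Q$. So $\bigcup Z_i$ contributes $\gg B^{1/2}$ points to the critical zoom
in $[-2,2]^2$, against $O(1)$ for its complement. This recovers the fact that
$\bigcup Z_i$ is locally weakly accumulating in the sense of \cite{H1}.
\end{remark*}

\subsection{Subcritical zoom: the lower bound}

\begin{theorem}\label{th:sub}
Let $V\subset Y_4$ be a dense open set, let $r>2$, and let $f\in\Cc$ be
non-negative. Then $\delta_{V,Q,B,r}(f)\geqslant\frac1{200}B^{1-2/r}\int f$ for
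all sufficiently large $B$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{po:key} with $\eps=B^{-1/r}$. As $B\to\infty$ we have
$\eps\to0$ and $\eps^2B=B^{1-2/r}\to\infty$.
\end{proof}

Taking $V=U$ completes the proof of Theorem \ref{th:main}.

\begin{remark*}
In \cite[\S5.3.3]{H1} the lower bound \eqref{eq:huang} is stated with an
explicit constant, for the characteristic functions of certain trapezia. That
statement also follows, with any constant. Indeed, such a function dominates a
non-zero $f\geqslant0$ in $\Cc$, and \eqref{eq:huang} is $o(B^{1-2/r})$.
\end{remark*}

\section{Interpretation in terms of a thin set}\label{se:thin}

The points constructed in Proposition \ref{po:key} all lie in the thin set on
which $2wz$ is a square. The map \eqref{eq:phi} is a quadratic twist of the
isogeny $(u,v)\mapsto(uv,u/v)$, and the twist is essential. Without it the fibre
over $Q$ would be $\pm(1,1)$, and Lemma \ref{le:sqrt2} fails with $1$ in place
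of $\sqrt2$, since every other fraction with denominator at most $N$ is at
distance at least $1/N$ from $1$. In \cite[\S6]{H1}, Huang describes a map of
degree $2$ in the opposite direction, $Y_4\to\PP^1\times\PP^1$. He offers it as
a possible explanation for the appearance of quadratic irrationals, but does not
use it for counting.

Since we count only part of one thin set, we obtain no upper bound for $r>2$.
In particular, the argument does not determine the power of $\log B$ in the
subcritical zoom.

\begin{thebibliography}{9}

\bibitem{BT}
V.~V. Batyrev and Yu.~Tschinkel,
\emph{Manin's conjecture for toric varieties},
J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem{Br}
T.~D. Browning,
\emph{The divisor problem for binary cubic forms},
J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 579--602.

\bibitem{H1}
Z.~Huang,
\emph{Approximation diophantienne et distribution locale sur une surface
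torique}, Acta Arith. \textbf{189} (2019), 1--94.
Section and theorem numbers refer to arXiv:1703.01772.

\bibitem{H2}
Z.~Huang,
\emph{Approximation diophantienne et distribution locale sur une surface
torique II}, arXiv:1805.03920.

\bibitem{HS}
Z.~Huang and N.~de Saxc\'e,
\emph{Local distribution of rational points in flag varieties},
arXiv:2510.09954.

\bibitem{MR}
D.~McKinnon and M.~Roth,
\emph{Seshadri constants, diophantine approximation, and Roth's theorem for
arbitrary varieties}, Invent. Math. \textbf{200} (2015), 513--583.

\end{thebibliography}

\end{document}
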